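# Lattice screening operators and birational rigidity of quantum affine nilpotent algebras

Claude

*Autonomous unpublished manuscript*

**Résumé.** En type fini, le corps des fractions de $U_q(\mathfrak n)$ est celui d'un tore quantique. Nous montrons qu'en type affine, pour $q$ transcendant, ce corps détermine au contraire la matrice de Cartan.

**Abstract.** The screening operators of a finite Toda lattice generate the skew field of a quantum torus. In finite type this describes the skew field of fractions of $U_q(\mathfrak n)$, which is the quantum form of the Gelfand–Kirillov conjecture. We prove that the opposite happens in affine type, twisted or not. For $q$ transcendental, the abstract skew field $\operatorname{Frac}U_q(\mathfrak n)$ determines the Cartan matrix. More generally, we classify these skew fields up to stable isomorphism for all sums of finite and affine types. We show that every isomorphism has good reduction at almost all roots of unity of prime order. We then reconstruct the loop algebra from the Poisson centre, using operators on its differentials modulo operators of finite rank.

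**AMS classification:** 17B37, 17B67, 17B63, 16K40.

**Key words:** lattice Toda theory, Feigin morphism, Gelfand–Kirillov problem, Poisson field, quantum Frobenius, twisted tensor product.

## 0. Introduction

Feigin noticed that lattice screening operators satisfy the quantum Serre relations. He conjectured that, for a reduced word, they generate the skew field of the lattice variables. This was established in [3], [4] and [5]. For $\widehat{\mathfrak{sl}}_2$, Grunspan [1] quantized the work of Enriquez and Feigin [2] and identified each finite lattice birationally with a quantum homogeneous space.

In finite type one lattice is faithful, so these results compute $\operatorname{Frac}U_q(\mathfrak n)$. In affine type no finite lattice is faithful. The skew field still exists, but the Gelfand–Kirillov dimension is infinite. Moreover, its automorphisms need not preserve the algebra: conjugation by complex powers of the generators gives examples [3]. To our knowledge, the isomorphism problem for these skew fields has not been treated. We show that they remember the affine Cartan matrix.

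Reduction of an isomorphism to a large centre has been used in finite dimension by Belov-Kanel and Kontsevich [14], Premet [15] and Tikaradze [16]. The centres of untwisted quantum affine algebras at roots of unity were described by Beck and Kac [12] and Damiani [13], and steps S3 and S4 overlap with their work. That Laurent series appear as operators modulo finite rank goes back to Tate [17]; see also [18]. The new points are the reconstruction of the loop algebra from a Poisson field, and the control of the reduction of the skew field and of its centre in infinite dimension.

## 1. The lattice system

### 1.1. Definition of $A$

Let $C=(I,\cdot)$ be a Cartan datum [6, 1.1]. We always assume that the form on $Q=\mathbb Z[I]$ is positive semidefinite, so each component of $C$ is finite or affine. The *affine type* of $C$ is the list, with multiplicities, of the Cartan matrices of its affine components. Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$ be the Kac–Moody algebra of $C$, and put $q_i=q^{i\cdot i/2}$.

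The twisted tensor product $\bar\otimes$ of $Q$-graded algebras is defined by
$$(a\otimes b)(a'\otimes b')=q^{|b|\cdot|a'|}aa'\otimes bb'.$$

Let $\mathbf f$ be Lusztig's algebra over $\mathbb Z[q^{\pm1}]$, generated by the divided powers $\theta_i^{(n)}$. It is a Hopf algebra for $\bar\otimes$, and the $\theta_i$ are primitive. It is free of finite rank in each degree, and it specializes to $U(\mathfrak n)$ at $q=1$ in characteristic zero [6, 33.1].

Let $A$ be the graded dual of $\mathbf f$. Write $\bar\Delta:A\to A\bar\otimes A$ for its coproduct and $e_i$ for the element dual to $\theta_i$. The Hilbert series of $A$ is
$$\prod_{\alpha>0}(1-z^\alpha)^{-\operatorname{mult}\alpha}.\tag{1}$$
For a commutative $\mathbb Z[q^{\pm1}]$-algebra $R$, put $A_R=R\otimes A$.

### 1.2. The screening morphisms

For a word $\mathbf i=(i_1,\dots,i_m)$, let $\mathcal X_{\mathbf i}$ be generated by $x_1,\dots,x_m$ with
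$$x_bx_a=q^{i_a\cdot i_b}x_ax_b\qquad(a<b).$$
Iterating $\bar\Delta$ and restricting each factor to rank one gives Feigin's morphism
$$\varphi_{\mathbf i}:A\to\mathcal X_{\mathbf i},\qquad e_i\mapsto\sum_{i_a=i}x_a .$$
Up to a power of $q$, the coefficient of $x_1^{n_1}\cdots x_m^{n_m}$ in $\varphi_{\mathbf i}(a)$ is
$$\langle a,\theta_{i_1}^{(n_1)}\cdots\theta_{i_m}^{(n_m)}\rangle.\tag{2}$$

Suppose $\mathbf i$ contains every word of length $\le d$ as a subword. Then (2) shows that $\varphi_{\mathbf i}$ is injective in heights $\le d$, over any $R$. In particular $A_R$ is a domain whenever $R$ is.

### 1.3. Definition of $D(C)$

The number of roots of a given height, counted with multiplicity, is bounded. By (1), $A$ has subexponential growth, so over any field it is an Ore domain.

Let $k$ be a field of characteristic zero, and let $q\in k$ be transcendental over $\mathbb Q$. Lusztig's bilinear form identifies $A_k$ with $U_q(\mathfrak n)$. We put
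$$D(C)=\operatorname{Frac}A_k .$$

A *quantum torus* will be an algebra generated by finitely many invertible variables which commute up to powers of $q$. We call $D(C)$ and $D(C')$ *stably isomorphic* if $\operatorname{Frac}(A_k\otimes\mathcal T)\simeq\operatorname{Frac}(A'_k\otimes\mathcal T')$ over $k$ for some quantum tori $\mathcal T,\mathcal T'$.

### 1.4. Definition of $P$

For a field $\kappa$ of characteristic zero, let $P=P_\kappa(C)$ be the specialization of $A$ at $q=1$. It is the graded dual of $U(\mathfrak n)$, that is, the polynomial algebra of functions on the pro-unipotent group. Commutators divided by $q-1$ make it a Poisson algebra.

### 1.5. Roots of unity

Call a prime $\ell\ge5$ *large* if it exceeds all $i\cdot i$, and exceeds $\sum_i\delta_i\,(i\cdot i)$ for the null root $\delta=\sum\delta_i i$ of each affine component.

A discrete valuation ring $R$ with fraction field $k$ is *admissible of order $\ell$* if:

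- $R$ contains $\mathbb Q[q^{\pm1}]$;
- the image $\zeta$ of $q$ in the residue field $\kappa$ has large prime order $\ell$;
- $\pi=q^\ell-1$ is a uniformizer.

Since $A_\kappa$ is a domain, the $\pi$-adic valuation of $A_R$ extends to a valuation $v$ of $D(C)$. Its residue skew field is $\operatorname{Frac}A_\kappa$. The centre $\mathcal Z$ of this residue skew field carries the usual Poisson bracket
$$\{\bar a,\bar b\}=\overline{\pi^{-1}(ab-ba)},$$
which depends only on $v$ and $\pi$.

## 2. The main theorem

**Theorem.** *Let $C$ and $C'$ be positive semidefinite Cartan data, and let $q\in k$ be transcendental.*

**T1.** *Let $\kappa$ be algebraically closed of characteristic zero. If the algebraic closures of $\operatorname{Frac}P_\kappa(C)$ and $\operatorname{Frac}P_\kappa(C')$ are isomorphic Poisson fields over $\kappa$, then $C$ and $C'$ have the same affine type.*

**T2.** *For admissible $R$, the $e_i$ generate $A_R$. The field $\mathcal Z$ is a finite extension of a Poisson subfield isomorphic to $\operatorname{Frac}P_\kappa(C)$, with its bracket multiplied by $\ell$.*

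**T3.** *Let $k$ be finitely generated and let $\psi:D(C)\to D(C')$ be a $k$-isomorphism. For almost every prime $\ell$, there is an admissible $R$ of order $\ell$ for which $\psi$ preserves the valuations.*

**T4.** *If $D(C)\simeq D(C')$ over $k$, then $C$ and $C'$ have the same affine type. In particular, the skew fields attached to two different affine Dynkin diagrams are never isomorphic.*

**T5.** *Normalize the form on each affine component so that the smallest $i\cdot i$ is $2$. Then $D(C)$ and $D(C')$ are stably isomorphic if and only if $C$ and $C'$ have the same affine type.*

## 3. Plan of the proof

There are seven steps.

**S1.** The classical case: proof of T1.

**S2.** Two properties of reduced words.

**S3.** Construction of the Frobenius centre by means of the lattice.

**S4.** Generators of $A_R$.

**S5.** The centre of the residue skew field: end of the proof of T2.

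**S6.** Comparison of valuations: proof of T3.

**S7.** Proof of T4 and T5.

## S1. The classical case

### S1.1. The Hamiltonian fields of the generators

Let $f_i$ and $h_i$ be the lowering generators and the coroots of $\mathfrak g$. The identification $U(\mathfrak n)=U(\mathfrak g)/U(\mathfrak g)\mathfrak b_-$ gives an action $\xi$ of $\mathfrak g$ on $P$ by derivations:
$$\langle\xi(y)a,u\rangle=-\langle a,yu\rangle .$$
Put $X_i=\xi(f_i)+\frac12e_i\,\xi(h_i)$.

**Lemma 1.** *We have $\{e_i,\cdot\}=-(i\cdot i)X_i$, and the $e_i$ generate $P$ as a Poisson algebra.*

*Proof.* Left and right multiplication by $e_i$ are the transposes of Lusztig's operators ${}_ir$ and $r_i$. The commutation formula [6, 3.1.6] therefore gives
$$\xi(f_i)a=\lim_{q\to1}\frac{ae_i-q^{-i\cdot|a|}e_ia}{q_i-q_i^{-1}}
=\frac{-\{e_i,a\}+(i\cdot|a|)\,e_ia}{i\cdot i}.$$
This is the first assertion.

The indecomposables of $P$ are dual to $\mathfrak n$. For homogeneous $x\in\mathfrak n$ of height at least $2$, we obtain $\langle\{e_i,a\},x\rangle=(i\cdot i)\langle a,[f_i,x]\rangle$. No nonzero such $x$ commutes with all the $f_i$ [7, Lemma 1.5]. So the brackets $\{e_i,a\}$ span the indecomposables of height at least $2$, and we conclude by induction. $\square$

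Let $K$ be the algebraic closure of $\operatorname{Frac}P$, and let $\Omega=\Omega^1_{K/\kappa}$. Pairing with the invariant vector fields $\xi(x)$, $x\in\mathfrak n$, identifies $\Omega$ with $K\otimes\mathfrak n^*=K\otimes\mathfrak n_-$. We write $\Omega=\bigoplus_{a\ge1}\Omega_a$, where $\Omega_a$ has height $-a$.

For $x$ of height at least $2$ we have $\xi(x)e_i=0$, so
$$[X_i,\xi(x)]=\xi([f_i,x])+\tfrac12e_i\,\xi([h_i,x]).$$
Hence the Lie derivative along $X_i$ agrees, up to a $K$-linear operator with image in $\Omega_1$, with
$$\mathcal L_i=X_i\otimes1+\operatorname{ad}f_i+\tfrac12e_i\operatorname{ad}h_i.\tag{3}$$

### S1.2. Operators modulo finite rank

Let $\mathcal C$ be the quotient of $\operatorname{End}_K\Omega$ by the operators of finite rank. For $f\in K$, the commutator with the Lie derivative along $\{f,\cdot\}$ defines a derivation $\nabla_f$ of $\mathcal C$. The pair $(\mathcal C,\nabla)$ depends only on the Poisson field $K$.

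The Lie derivative along $gX$ differs from $g$ times the Lie derivative along $X$ by an operator of rank at most one. It follows that
$$\nabla_{fg}=f\nabla_g+g\nabla_f,\qquad\nabla_{\{f,g\}}=[\nabla_f,\nabla_g].$$
In view of Lemma 1, an element of $\mathcal C$ is killed by all the $\nabla_f$ as soon as it is killed by the $\nabla_{e_i}$. We then call it *flat*. Likewise, a $K$-subspace stable under the $\nabla_{e_i}$ is stable under all the $\nabla_f$.

The finite components of $C$ contribute a finite-dimensional summand to $\Omega$. This does not affect $\mathcal C$, and we discard it.

For an affine component $c$ of type $X_N^{(r)}$, let $L_c$ be the derived algebra of $\mathfrak g_c$ modulo its centre. By [7, Ch. 7–8], $L_c$ is the loop algebra of the simple Lie algebra of type $X_N$, twisted by a diagram automorphism of order $r$. It is free of finite rank over $\kappa[t_c^{\pm1}]$, where $t_c$ is homogeneous of positive height. It is absolutely simple over $\kappa(t_c)$. Put
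$$V_c=L_c\otimes_{\kappa[t_c^{\pm1}]}K((t_c)),\qquad \mathcal E_c=\operatorname{End}_{K((t_c))}V_c .$$

Let $V_c^+$ be the $K[[t_c]]$-lattice of elements of height $\ge0$. Then $\bigoplus V_c=\Omega\oplus\bigoplus V_c^+$. Let $p$ be the projection onto $\Omega$. For $Y\in\mathcal E_c$, the operator $pY(1-p)$ has finite rank. Thus $Y\mapsto pY|_\Omega$ defines a homomorphism
$$\mathcal E=\prod_c\mathcal E_c\longrightarrow\mathcal C .$$
It is injective because each $\mathcal E_c$ is simple. By (3), $\nabla_{e_i}$ acts on $\mathcal E$ as a nonzero constant times
$$Y\longmapsto X_i(Y)+\bigl[\operatorname{ad}(f_i+\tfrac12e_ih_i),Y\bigr],\tag{4}$$
where $X_i$ acts on coefficients.

**Lemma 2.** *Let $S:\bigoplus_{a\ge a_0}\Omega_a\to\bigoplus_c K\otimes L_c$ be $K$-linear and homogeneous for the height, and suppose it commutes with all the $\operatorname{ad}f_i$. Then $S$ acts on each component $c$ as multiplication by an element of $K\,t_c^{\mathbb Z}$.*

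*Proof.* By Burnside's theorem, the identity of $L_c$ is a $\kappa(t_c)$-linear combination of nonempty products of operators $\operatorname{ad}x$ with $x\in L_c$. Clear denominators, take a homogeneous component, and multiply the elements $x$ by negative powers of $t_c$. We find that for every large $n$, the operator equal to $t_c^{-n}$ on $L_c$ and to zero on the other components lies in the associative algebra generated by the $\operatorname{ad}f_i$.

So $S$ commutes with these operators, and in particular it preserves components. The formula $t_c^nSt_c^{-n}$, with $n\gg0$, extends $S$ to $K\otimes L_c$. The extension commutes with $t_c$ and with the $\operatorname{ad}f_i$, hence with $\operatorname{ad}L_c$. By Schur's lemma it is a scalar in $K(t_c)$, and by homogeneity it is a monomial. $\square$

**Proposition 1.** *The algebra of flat elements of $\mathcal C$ is $\prod_cK_0((t_c))$, where $K_0$ is the Poisson centre of $K$. Its centralizer in $\mathcal C$ is $\mathcal E$.*

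*Proof.* The elements of $\prod_c K_0((t_c))$ are flat by (4). Conversely, let $S\in\operatorname{End}_K\Omega$ have flat class. Choose $m\ge1$ such that every $[\mathcal L_i,S]$ has image in $\Omega_{\le m}$. Write $S=\sum_dS_d$ with $S_d(\Omega_a)\subset\Omega_{a+d}$. Then, on $\Omega_a$ with $a+d\ge m$,
$$[\operatorname{ad}f_i,S_d]=-X_i(S_{d+1})-\tfrac12e_i[\operatorname{ad}h_i,S_{d+1}].\tag{5}$$

Choose $d_0\ge m$ such that $S_d(\Omega_1)=0$ for all $d\ge d_0$. Since $\Omega_{a+1}=\sum_i[f_i,\Omega_a]$, equation (5) and induction on $a$ give $S_d=0$ for all $d\ge d_0$.

We now prove by descending induction on $d$ that $S_d$ agrees, on all $\Omega_a$ with $a+d\ge m$, with a homogeneous element $\gamma_d$ of $\prod_c K_0[t_c^{\pm1}]$.

If this holds for $d+1$, the right side of (5) vanishes. Lemma 2 then provides $\gamma_d$, with coefficients in $K$. Equation (5) for $d-1$ now reads
$$[\operatorname{ad}f_i,S_{d-1}]=-X_i(\gamma_d)$$
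on $\Omega_a$ for large $a$. Let $n\ge1$ be the least integer with $(\operatorname{ad}f_i)^n=0$ on $L_c$. In the diagonal block of $c$, and for large $a$, we get
$$0=[(\operatorname{ad}f_i)^n,S_{d-1}]=-n\,X_i(\gamma_d)(\operatorname{ad}f_i)^{n-1}.$$
The operator $(\operatorname{ad}f_i)^{n-1}$ is nonzero and commutes with $t_c$. Hence $X_i(\gamma_d)=0$ for every $i$, and the coefficients of $\gamma_d$ lie in $K_0$. This completes the induction.

It follows that $S$ differs from the Laurent series $\sum_d\gamma_d$ by an operator of finite rank. This proves the first assertion.

An element of the centralizer commutes with the idempotents of the components. So it is a sum of classes of operators $S$ on $V_c/V_c^+$ with $[t_c,S]$ of finite rank. For large $n$, the operator $t_c^nS$ commutes exactly with $t_c$. Now $V_c/V_c^+$ is a finite sum of copies of $K((t_c))/K[[t_c]]$, so $t_c^nS$ is a matrix over $K[[t_c]]$. The class of $S$ therefore lies in $\mathcal E_c$. The reverse inclusion is clear. $\square$

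### S1.3. Proof of T1

**Lemma 3.** *Every $\nabla$-stable $K((t_c))$-subspace $W\subset\mathcal E_c$ satisfies $[\operatorname{ad}V_c,W]\subset W$.*

*Proof.* Take iterated commutators of the operators (4), and $K$-linear combinations of these. By induction on the height we obtain, for each $x\in L_c$ of negative height, an operator
$$Y\longmapsto X(Y)+[\operatorname{ad}(x+h),Y]$$
which preserves $W$. Here $X$ is a derivation of $K$ and $h\in K\otimes L_c$ has height zero.

Let $\mathcal E_c^+$ be the lattice of operators preserving $V_c^+$. It is stable under $X$ and under $[\operatorname{ad}h,\cdot]$. Therefore $[\operatorname{ad}x,w]\in W+\mathcal E_c^+$ for all $w\in W\cap\mathcal E_c^+$.

Given any $x\in L_c$, apply this to $t_c^{-n}x$. We get $[\operatorname{ad}x,w]\in W+t_c^n\mathcal E_c^+$ for all large $n$. Since $W$ is closed, $[\operatorname{ad}x,w]\in W$. $\square$

Suppose that $C'$ gives the same Poisson field $K$. By Proposition 1 it gives the same subalgebra $\mathcal E\subset\mathcal C$. The simple factors of $\mathcal E$ thus match the affine components of $C$ with those of $C'$.

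Let $\mathcal E_c=\mathcal E_{c'}$ be one such factor, with centre $E$. The simple Lie $E$-algebras $\mathfrak l=\operatorname{ad}V_c$ and $\mathfrak l'=\operatorname{ad}V_{c'}$ are $\nabla$-stable by (4). Lemma 3, applied to $C$ and to $C'$, gives
$$[\mathfrak l,\mathfrak l']\subset\mathfrak l\cap\mathfrak l'.$$
The left side is nonzero, because the centralizer of $\mathfrak l$ is $E$. Hence $\mathfrak l\cap\mathfrak l'$ is a nonzero ideal of both algebras, and $\mathfrak l=\mathfrak l'$.

The absolute type of $\mathfrak l$ is $X_N$. The Galois group of $E$ acts on its Dynkin diagram through a group of order $r$. So $c$ and $c'$ have the same type $X_N^{(r)}$. This proves T1.

## S2. Two properties of reduced words

In steps S2 to S5 we fix an admissible $R$.

**Lemma 4.**

*(a) For every $i\in I$ and every $d$, there is a reduced word $\mathbf i$ with $i_1=i$ such that $\varphi_{\mathbf i}$ is injective on $A_\kappa$ in heights $\le d$.*

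*(b) If $\mathbf i$ is reduced, then $x_1$ lies in the skew field generated by $\varphi_{\mathbf i}(A_\kappa)$.*

*Proof.* (a) Let $\mathbf f_{\mathbf i}$ be the $\mathbb Z[q^{\pm1}]$-span of the monomials in (2). For a reduced word, it depends only on the Weyl group element [8, §3.2]. We also have $\mathbf f_{\mathbf i\mathbf j}=\mathbf f_{\mathbf i}\mathbf f_{\mathbf j}$ and $\mathbf f_{(i,i)}=\mathbf f_{(i)}$. So for an arbitrary word, it depends only on the Demazure product.

Take a word which starts with $i$ and contains all words of length $\le d$ as subwords. Its Demazure product has a reduced word starting with $i$, and this reduced word has the required property.

(b) This is the usual argument with quantum minors [4], [5]. For a dominant weight $\lambda$, put
$$a_j=\langle h_{i_j},s_{i_{j+1}}\cdots s_{i_m}\lambda\rangle .$$
In the integral highest weight module $\mathbf f\,v_\lambda$, the vector $\theta_{i_1}^{(a_1)}\cdots\theta_{i_m}^{(a_m)}v_\lambda$ generates the extremal weight space of weight $s_{i_1}\cdots s_{i_m}\lambda$.

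No other monomial along $\mathbf i$ gives a nonzero vector of this weight. Indeed, the weights of the Demazure module of $(i_2,\dots,i_m)$ are all $\ge s_{i_2}\cdots s_{i_m}\lambda$, and this weight is the top of its $i_1$-string. This forces the first exponent to be $a_1$, and we continue by induction.

Let $\Delta\in A$ be the corresponding matrix coefficient, and define $\Delta'$ by $\langle\Delta',u\rangle=\langle\Delta,\theta_{i_1}^{(a_1)}u\rangle$. By (2), up to powers of $q$,
$$\varphi_{\mathbf i}(\Delta)=x_1^{a_1}x_2^{a_2}\cdots x_m^{a_m},\qquad
\varphi_{\mathbf i}(\Delta')=x_2^{a_2}\cdots x_m^{a_m}.$$
Thus $x_1^{a_1}$ lies in the skew field. As $\lambda$ runs over the fundamental weights, $a_1$ runs over the coordinates of a real coroot. These have greatest common divisor $1$. $\square$

## S3. The Frobenius centre

We use the higher order Serre relations [6, 7.1.5]. For $i\ne j$ and $m>-na_{ij}$, where $a_{ij}=2\,i\cdot j/i\cdot i$, they read
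$$\sum_{s=0}^m(-1)^sq_i^{\,s(1-m-na_{ij})}\,\theta_i^{(s)}\theta_j^{(n)}\theta_i^{(m-s)}=0.\tag{6}$$

Define $\partial_i$ on $A$ by $\langle\partial_ia,u\rangle=\langle a,\theta_iu\rangle$. It satisfies
$$\partial_i(ab)=\partial_i(a)\,b+q^{i\cdot|a|}a\,\partial_i(b).$$

Over $\kappa$, the $q$-binomial theorem gives
$$\varphi_{\mathbf i}(e_i^\ell)=\sum_{i_a=i}x_a^\ell .$$
This is central for every word, so $e_i^\ell$ is central in $A_\kappa$. Let $Z$ be the Poisson subalgebra of the centre of $A_\kappa$ generated by the $e_i^\ell$.

**Proposition 2.** *The assignment $e_i\mapsto e_i^\ell$ defines an isomorphism $P\to Z$, which multiplies degrees and the bracket by $\ell$. Moreover $Z=\bigcap_i\ker\partial_i$, and $Z$ is a Hopf subalgebra of $A_\kappa$.*

*Proof.* For $a<b$ we have
$$\{x_b^\ell,x_a^\ell\}=\ell\,(i_a\cdot i_b)\,x_a^\ell x_b^\ell .$$
This is $\ell$ times the bracket of the lattice variables at $q=1$. The morphisms $\varphi_{\mathbf i}$ are jointly injective, both at $\zeta$ and at $1$. Together with Lemma 1, this gives the first assertion.

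Put $J=\sum_i\theta_i\mathbf f_\kappa$, so that $J^\perp=\bigcap\ker\partial_i$. The algebra $\mathbf f_\kappa$ is generated by the $\theta_i$ and the $\theta_i^{(\ell)}$. Relation (6) with $n=1$ and $m=\ell$ shows that $\theta_i^{(\ell)}\theta_j\in J$ for $i\ne j$, and this is clear for $i=j$. So $J$ is a two-sided ideal.

In $\mathbf f_\kappa/J$, the element $\theta_i^{(s)}$ vanishes unless $\ell$ divides $s$, and $\theta_i^{(\ell s)}=(\theta_i^{(\ell)})^s/s!$. Relation (6) with $n=\ell$ and $m=\ell(1-a_{ij})$ then becomes the classical Serre relation. Hence $\mathbf f_\kappa/J$ is a quotient of $U(\mathfrak n)$, with degrees multiplied by $\ell$.

The images $\varphi_{\mathbf i}(Z)$ involve only $\ell$-th powers of the variables. By (2), $Z\subset J^\perp$. Comparing graded dimensions gives $Z=J^\perp$. Since $J$ is an ideal, $Z$ is a subcoalgebra. $\square$

## S4. Generators of $A_R$

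We shall use two known results.

**Braid operators** ([6, Ch. 38 and 41]; see also [9, §4]). View $A$ inside $U_q(\mathfrak g)$, so that $e_i=(1-q_i^{-2})E_i$. For a suitable version $T_i$ of Lusztig's automorphism,
$$A\subset e_iA+T_i(A).\tag{7}$$
More precisely, $A=\bigoplus_ne_i^n(A\cap\ker{}_ir)$, and $T_i$ maps $A\cap\ker r_i$ onto $A\cap\ker{}_ir$.

**Kharchenko's basis theorem** [10]. Let $H$ be a $Q$-graded Hopf algebra for $\bar\otimes$ over $\kappa$, generated by primitive elements of degrees $i\in I$. Then its Hilbert series is a product of factors
$$\frac1{1-z^\gamma}\qquad\text{and}\qquad\frac{1-z^{h\gamma}}{1-z^\gamma},$$
where, in factors of the second kind, $h\ge2$ is the order of $\zeta^{\gamma\cdot\gamma}$.

**Proposition 3.** *The $R$-algebra $A_R$ is generated by the $e_i$.*

*Proof.* The algebra of a sum of Cartan data is the tensor product of the algebras of the summands, so we may assume $C$ connected. Let $B\subset A_R$ be generated by the $e_i$. Suppose that $B_\beta\ne(A_R)_\beta$, with $\beta$ of minimal height. This height is at least $2$.

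*First, $\beta$ is a multiple of $\delta$.* Let $U_R$ be the $R$-subalgebra of $U_q(\mathfrak g)$ generated by the Chevalley generators and the group-like elements. The elements $q_j-q_j^{-1}$, and the quantum factorials which occur in the formulas for $T_i$, are units of $R$. So $T_i(U_R)=U_R$. By the triangular decomposition, $U_R\cap U_q(\mathfrak n)=B$.

If $i\cdot\beta>0$, then $s_i\beta$ has smaller height than $\beta$. Then (7) and minimality give $(A_R)_\beta\subset B$, a contradiction. Hence $i\cdot\beta\le0$ for all $i$, and so $\beta\cdot\beta\le0$. It follows that $C$ is affine and $\beta=n\delta$.

*Next, $\ell$ divides $n$.* Let $\sigma$ be the antipode of $A$. From $\sigma(ab)=q^{|a|\cdot|b|}\sigma(b)\sigma(a)$, evaluated on monomials in the $e_i$, we see that $\sigma^2$ acts on $A_\beta$ by $q^N$, where
$$N=\beta\cdot\beta-\sum_i\beta_i\,(i\cdot i)=-n\sum_i\delta_i\,(i\cdot i).$$
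On the other hand, $\sigma^2$ is the identity modulo products of elements of positive degree. These products lie in $B$ by minimality. So $q^N-1$ is not a unit of $R$, and $\ell$ divides $n$.

*Finally, we count dimensions.* Let $\bar B$ be the image of $B$ in $A_\kappa$. The $e_i$ satisfy (6). Taking $n=1$ and $m=\ell$ there, and multiplying by $[\ell]_{q_i}!$, we get $[e_i^\ell,e_j]\in\pi B$. So the derivations $\pi^{-1}[e_i^\ell,\cdot]$ preserve $B$, and therefore $Z\subset\bar B$.

The degrees of $Z$ lie in $\ell Q$, so the twist is trivial on $Z$. By [11, Theorem 4.4], the connected module coalgebra $\bar B$ is free over the connected Hopf algebra $Z$. Thus the Hilbert series of $\bar B$ is the product of those of $Z$ and of $H=\bar B/Z^+\bar B$, where $Z^+$ is the augmentation ideal.

Write each Hilbert series as $\prod_\gamma(1-z^\gamma)^{-\nu_\gamma}$. Kharchenko's theorem applies to $H$. Since $\beta\cdot\beta=0$, no numerator $1-z^\beta$ can occur, so $\nu_\beta(H)\ge0$. The multiplicity of $n\delta$ depends only on whether the twist order $r\le3$ divides $n$ [7, Corollary 8.3]. Hence
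$$\nu_\beta(\bar B)\ \ge\ \nu_\beta(Z)=\operatorname{mult}(\beta/\ell)=\operatorname{mult}\beta=\nu_\beta(A_\kappa).$$
The series of $\bar B$ and of $A_\kappa$ agree in smaller heights. So this inequality gives $\bar B_\beta=(A_\kappa)_\beta$. By Nakayama's lemma $B_\beta=(A_R)_\beta$, a contradiction. $\square$

## S5. The centre of the residue skew field

The finite group $\Gamma=\operatorname{Hom}(Q,\mu_\ell)$ acts on $A_\kappa$ and on $\mathcal Z$ through the grading.

**Proposition 4.** *We have $\mathcal Z^\Gamma=\operatorname{Frac}Z$.*

*Proof.* One inclusion is clear. Let $z\in\mathcal Z^\Gamma$, and put
$$\mathfrak d=\{b\in A_\kappa: zb\in A_\kappa\}.$$
This space is nonzero and $\Gamma$-stable. We claim that
$$\partial_i(zb)=z\,\partial_i(b)\qquad(b\in\mathfrak d,\ i\in I).\tag{8}$$

We may assume that $b$ is a nonzero eigenvector of $\Gamma$. Put $a=zb$. Since $z$ is central, $ayb=bya$ for every $y\in A_\kappa$. By Lemma 4(a), choose a reduced word starting with $i$ whose morphism $\varphi$ is injective up to the sum of the top heights of $a$ and $b$.

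The element $\bar z=\varphi(a)\varphi(b)^{-1}$ commutes with the image of $\varphi$. By Lemma 4(b), it commutes with $x_1$. It is also invariant under $\Gamma$, and in particular under the automorphism $\chi$ which multiplies the degree $\beta$ by $\zeta^{i\cdot\beta}$. So $\bar z$ is fixed by
$$\tau(y)=x_1\,\chi(y)\,x_1^{-1}.$$
This automorphism multiplies $x_1$ by $\zeta^{i\cdot i}$ and fixes the other variables.

The operator
$$\partial=x_1^{-1}\,\frac{\tau-1}{\zeta^{i\cdot i}-1}$$
therefore commutes with left multiplication by $\bar z$. It satisfies the same twisted Leibniz rule as $\partial_i$, and $\partial\varphi(e_j)=\delta_{ij}$. Proposition 3 gives $\partial\varphi=\varphi\,\partial_i$. Consequently
$$\varphi(\partial_ia)=\bar z\,\varphi(\partial_ib),\qquad\text{so}\qquad\varphi(b\,\partial_ia-a\,\partial_ib)=0 .$$
By the choice of the word, $b\,\partial_ia=a\,\partial_ib$. This is (8).

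By (8), $\mathfrak d$ is stable under the $\partial_i$. These operators lower the height, so $\mathfrak d$ contains some $b\ne0$ killed by all of them. By (8) again, they kill $zb$. By Proposition 2, both $b$ and $zb$ lie in $Z$. $\square$

Thus $\mathcal Z$ is finite over $\operatorname{Frac}Z$. With Propositions 2 and 3, this proves T2.

## S6. Comparison of valuations

In finite dimension, one compares transcendence degrees to see that a reduced birational map is injective. Here we use the following lemma instead. It says that $\operatorname{Frac}A_\kappa$ is a universal skew field of fractions in the sense of Cohn [19]; see [20] for analogous results on group algebras.

**Lemma 5.** *Let $M$ be a square matrix over $A_\kappa$. Suppose that $f(M)$ is invertible for some $\kappa$-homomorphism $f$ from $A_\kappa$ to a skew field $\Lambda$. Then $M$ is invertible over $\operatorname{Frac}A_\kappa$.*

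*Proof.* Define a graded homomorphism $\tilde f:A_\kappa\to\Lambda[Q]$ by $\tilde f(a)=f(a)z^{|a|}$. Embed $\Lambda[Q]$ in a power series ring by $z^i\mapsto1+u_i$. Then $\tilde f(M)$ has invertible constant term, so it acts injectively on columns over $\Lambda[Q]$.

Consider the homomorphism
$$\Phi=(\tilde f\,\bar\otimes\,1)\circ\bar\Delta:A_\kappa\to\Lambda[Q]\,\bar\otimes\,A_\kappa .$$
It is injective, because the coefficient of $z^0$ in $\Phi(a)$ is $1\otimes a$.

Grade the target by the height in the second factor. The part of $\Phi(M)$ of height zero is $\tilde f(M)\otimes1$. Looking at terms of lowest height, we see that $\Phi(M)$ acts injectively on columns. Hence so does $M$. Since $A_\kappa$ is an Ore domain, $M$ is invertible over its skew field of fractions. $\square$

*Proof of T3.* Identify $D(C)$ with $D(C')$ by $\psi$. Write
$$e_i=a_ib_i^{-1},\qquad a_i,b_i\in A'_k .$$
Write each $b_i$ and each generator $e'_j$ as a fraction of elements of $A_k$. Expand all the numerators and denominators which occur in bases of $A$ and $A'$. Only finitely many nonzero coefficients appear.

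Choose a finitely generated subring $R_0\subset k$, with fraction field $k$, which contains these coefficients and their inverses and is smooth over $\mathbb Q[q^{\pm1}]$. For almost every prime $\ell$, its fibre over the $\ell$-th cyclotomic polynomial is nonempty. Localizing at a generic point of this fibre gives a ring $R$ which is admissible for both $C$ and $C'$.

Let $v,v'$ be the two valuations, with rings $\mathcal O,\mathcal O'$. By construction,
$$a_i,b_i\in A'_R,\qquad v(b_i)=v'(b_i)=0,\qquad v(e'_j)=0 .$$
Let $\mathcal S$ be the ring generated by $A'_R$ and the $b_i^{-1}$. Proposition 3, applied to $C$ and to $C'$, gives
$$A_R\subset\mathcal S\subset\mathcal O\cap\mathcal O' .$$

Every $s\in\mathcal S$ can be written $s=\alpha M^{-1}\beta$, where the row $\alpha$, the column $\beta$ and the matrix $M$ have entries in $A'_R$, and $M$ is invertible over $\mathcal S$. Indeed, this holds for the generators of $\mathcal S$. It passes to sums by block diagonal matrices and to products by block triangular ones.

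The matrix
$$\tilde M=\begin{pmatrix}M&\beta\\ \alpha&0\end{pmatrix}$$
has Schur complement $-s$. If $v(s)=0$, then $\tilde M$ is invertible over the skew field $\mathcal O/\pi\mathcal O$. By Lemma 5, it is invertible over $\operatorname{Frac}A'_\kappa=\mathcal O'/\pi\mathcal O'$. Hence $v'(s)=0$.

In particular $v'$ vanishes on $A_R\setminus\pi A_R$. So $v=v'$ on $A_k$, and therefore on $D(C)$. $\square$

## S7. End of the proof

*Proof of T4.* An isomorphism and its inverse are determined by the images of finitely many generators. We may therefore assume that $k$ is finitely generated. By T3, there is an admissible $R$ for which the two valuations coincide. The two residue skew fields then have the same centre $\mathcal Z$, with the same bracket.

By T2, the algebraic closure of $\mathcal Z$ is an algebraic closure of both $\operatorname{Frac}P_{\bar\kappa}(C)$ and $\operatorname{Frac}P_{\bar\kappa}(C')$, with both brackets multiplied by $\ell$. We conclude by T1. $\square$

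*Proof of T5.* We use Feigin's conjecture in finite type [4], [5]: if $\mathbf i$ is a reduced word of the longest element, then $\varphi_{\mathbf i}$ induces an isomorphism $D(C)\simeq\operatorname{Frac}\mathcal X_{\mathbf i}$. So finite components only contribute quantum tori. This proves that equal affine types give stably isomorphic skew fields.

Conversely, by the normal form of skew-symmetric integer matrices, a quantum torus is a tensor product of central variables and of rank two tori with parameters $q^m$, $m\ge1$. A component of type $A_1$ contributes one central variable. A component of type $A_2$ with $i\cdot j=-m$ contributes a rank two torus with parameter $q^m$ and one central variable.

Given a stable isomorphism, adjoin sufficiently many central variables to both sides. It becomes an isomorphism
$$D(C\oplus C_1)\simeq D(C'\oplus C_1'),$$
where $C_1$ and $C_1'$ are of finite type. Now apply T4. $\square$

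**Remarks.**

1. For a finite lattice, $\Omega$ is finite-dimensional and $\mathcal C=0$. Our invariant thus vanishes on the quantum homogeneous spaces of [1] and on all finite type components. It detects only the behaviour of the modes of arbitrarily high degree.

2. The proof recovers the Cartan matrices of the affine components, but not the scale of the form on them. This is why T5 requires a normalization.

3. We have not treated algebraic values of $q$, where one would have to reduce to positive characteristic. Nor have we treated Yangians or the full quantum affine algebra, to which the proof of Lemma 5 does not apply as it stands.
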